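\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\la{\lambda}
\def\e{\varepsilon}
\def\E{{\mathscr E}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\im{\operatorname{Im}}
\def\ii{{\rm i}}

\begin{document}

\title{\bf On the Convexity of Dirichlet Spectra and the Optimal Sums of Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Dirichlet spectra of the Sturm-Liouville operators with potentials in an $L^2$ ball form a convex set, and we describe this set by one explicit inequality. The reason is that the squared norm of the potential is a strictly convex function of the eigenvalues and the norming constants.

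It follows that every nontrivial finite linear combination of eigenvalues has exactly one minimizer and one maximizer on the ball. It also follows that the cubic critical system has exactly one solution with prescribed masses and nodal numbers, and that finitely many eigenvalues determine a unique potential of least norm. For every $m$ and every radius, we obtain the optimal lower and upper bounds for the sum of the first $m$ eigenvalues from a uniquely solvable system of period equations. This solves the problem of Tian and Zhang in its integrable case $p=2$.

We also treat the limiting case $p=1$ for all $m$. The lower bound comes from a single Dirac mass. The upper bound has a unique maximizer, built from finitely many arcs of C.~Neumann's system on the sphere.
\end{abstract}

{\small {\bf Mathematics Subject Classification (2020)}: Primary 34L15; Secondary 34A55, 34B15, 37J35.

{\bf Keywords:} Sums of eigenvalues, Sturm-Liouville operator, Critical system, Convexity, Finite-gap potential.}

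\section{Introduction}

Since Borg's work \cite{Borg}, inverse spectral theory has asked which sequences are spectra of Sturm-Liouville operators. When the potential may be arbitrarily large, the only restrictions are order and asymptotics \cite{PT}. A second line of research, going back to Krein \cite{Krein}, bounds the size of the coefficient and asks how far the eigenvalues can move. Its problems are usually solved one functional at a time. In this paper we answer the first question under the constraint of the second, and thereby solve a whole class of extremal problems at once.

Let $\Omega=[0,1]$ and $\cL^p=L^p(\Omega,\R)$. For $q\in\cL^p$, the problem
\begin{equation}\label{SL}
-\psi''+q\psi=\la\psi,\qquad \psi(0)=\psi(1)=0,
\end{equation}
has eigenvalues $\la_1(q)<\la_2(q)<\cdots$. The eigenfunctions $E_n=E_n(\cdot\,;q)$ are normalized by $\|E_n\|_2=1$ and $E_n'(0)>0$. We call $q$ \emph{even} if $q(1-x)=q(x)$. Put
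\[
\E_m(q)=\sum_{i=1}^m\la_i(q),\qquad B_{p,r}=\{q\in\cL^p:\|q\|_p\le r\}.
\]

Sums of eigenvalues are ground state energies of non-interacting fermions. They are the subject of the Li-Yau inequality \cite{LY} and of the Lieb-Thirring inequalities, whose sharp constants on the whole line are now known \cite{HLT,RS,OAI}. On an interval, optimal bounds over $B_{p,r}$ are known for a single eigenvalue \cite{WMZ}. Functionals of several eigenvalues lead to coupled nonlinear systems; see \cite{AHS,TWZ} for gaps. Tian and Zhang \cite{TZ} posed the problem of determining
\begin{equation}\label{opt}
\E_m^-=\inf_{q\in B_{p,r}}\E_m(q)\qquad\text{and}\qquad \E_m^+=\sup_{q\in B_{p,r}}\E_m(q).
\end{equation}
For $1<p<\infty$ and $\e=\pm$, they showed that an optimizer for $\E_m^\e$ gives a Dirichlet solution of the \emph{critical system}
\begin{equation}\label{crit}
-u_i''+\e\Big(\sum_{j=1}^mu_j^2\Big)^{p^*-1}u_i=\mu_iu_i,\qquad i=1,\dots,m,
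\end{equation}
where $p^*=p/(p-1)$. For $m\ge2$, integer $p^*$ and distinct $\mu_i$, they proved that \eqref{crit} is meromorphically integrable exactly when $p=2$. They also singled out the limit $p=1$ as a case of special interest.

Integrability does not by itself solve \eqref{opt}. The $\mu_i$ are unknown, and the boundary value problem might have many solutions. This is a real difficulty for $\E_m^-$, where a concave functional is minimized over a ball. We overcome it by solving a larger problem.

\medskip
\noindent{\bf Problem 1.} \emph{Which sequences are Dirichlet spectra of potentials in $B_{2,r}$?}
\medskip

For $q\in\cL^2$ write
\begin{equation}\label{coord}
s=\int_\Omega q\,dx,\qquad \la_n=n^2\pi^2+s+\xi_n,\qquad \kappa_n=\log\left|\frac{E_n'(1)}{E_n'(0)}\right|.
\end{equation}
By a theorem of P\"oschel and Trubowitz, $\Psi(q)=(s,\xi,\kappa)$ is a global system of coordinates on $\cL^2$. Its range is the open convex set
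\[
\cO=\{(s,\xi,\kappa)\in\R\times\ell^2\times\ell_1^2:\ \la_1<\la_2<\cdots\},
\]
where $\ell_1^2=\{\kappa:\sum n^2\kappa_n^2<\infty\}$. On $\cO$ define
\begin{equation}\label{PT}
P_n=\prod_{k\ne n}\frac{\la_k-\la_n}{(k^2-n^2)\pi^2},\qquad
T_n=\sum_{k\ne n}\left(\frac{\la_k-\la_n}{(k^2-n^2)\pi^2}-1\right).
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
For every $q\in\cL^2$,
\begin{equation}\label{id}
\|q\|_2^2=s^2+16\pi^2\sum_{n=1}^\infty n^2\left(\frac{\cosh\kappa_n}{P_n}-1+T_n\right).
\end{equation}
Moreover, the following statements hold.

\emph{(i)} Each term of the series is non-negative and convex on $\cO$. As a function of $(s,\xi,\kappa)$, $\|q\|_2^2$ has a positive second derivative along every line.

\emph{(ii)} A strictly increasing sequence $\la_n=n^2\pi^2+s+\xi_n$ with $\xi\in\ell^2$ is the Dirichlet spectrum of some $q\in B_{2,r}$ if and only if
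\[
s^2+16\pi^2\sum_{n=1}^\infty n^2\left(\frac1{P_n}-1+T_n\right)\le r^2 .
\]
In particular, the Dirichlet spectra of the potentials in $B_{2,r}$ form a convex set.
\end{thm}

Eigenvalues are affine in these coordinates, so their extremal problems become convex programs. Fix indices $n_1<\dots<n_m$. For $\mathbf c\in\R^m$ consider the equation
\begin{equation}\label{sc}
q=\sum_{i=1}^mc_iE_{n_i}^2(\cdot\,;q).
\end{equation}
If all $c_i\ne0$, set $u_i=\sqrt{|c_i|}E_{n_i}$ and $\e_i=\operatorname{sign}c_i$. Then \eqref{sc} is the Dirichlet problem for
\begin{equation}\label{cubic}
-u_i''+\Big(\sum_{j=1}^m\e_ju_j^2\Big)u_i=\mu_iu_i,\qquad i=1,\dots,m,
\end{equation}
in which $u_i$ has mass $\|u_i\|_2^2=|c_i|$ and $n_i-1$ interior zeros, $u_i'(0)>0$, and the $\mu_i$ are unknown. Equal signs give \eqref{crit} with $p=2$.

\begin{thm}\label{unique}
For every $\mathbf c\in\R^m$, equation \eqref{sc} has exactly one solution $q_{\mathbf c}\in\cL^2$. It is even and depends analytically on $\mathbf c$. The map
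\[
\mathbf c\longmapsto\mu(\mathbf c)=(\la_{n_1}(q_{\mathbf c}),\dots,\la_{n_m}(q_{\mathbf c}))
\]
is an analytic diffeomorphism of $\R^m$ onto $\{\mu_1<\dots<\mu_m\}$, and its Jacobian matrix is positive definite.
\end{thm}

\begin{cor}\label{cor}
\emph{(i)} Let $r>0$ and $\mathbf a\in\R^m\setminus\{0\}$. There is exactly one $\tau>0$ with $\|q_{\tau\mathbf a}\|_2=r$, and $q_{\tau\mathbf a}$ is the only maximizer of $\sum a_i\la_{n_i}$ on $B_{2,r}$. In particular, every sum and every gap of eigenvalues has a unique minimizer and a unique maximizer on $B_{2,r}$, and both are even.

\emph{(ii)} Let $\mu_1<\dots<\mu_m$, and let $q_0$ be a constant. Among the potentials with $\la_{n_i}(q)=\mu_i$ for $i=1,\dots,m$, exactly one minimizes $\|q-q_0\|_2$.
\end{cor}

Part (ii) concerns the inverse optimization problem of Ilyasov and Valeev \cite{IV}, who proved existence. For constant $q_0$, He, Xia and Zhang \cite{HXZ} proved uniqueness when one eigenvalue is prescribed. Valeev \cite{Va} obtained generic uniqueness, and showed that uniqueness can fail for non-constant $q_0$. For the focusing case of \eqref{cubic} on the whole line, see \cite{FGL,CGLW}.

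We can now give the solution of \eqref{opt} for $p=2$. For real numbers $\mu_1,\dots,\mu_m$ and $\nu_0,\dots,\nu_m$, let $G_0=(-\infty,\nu_0)$, and let $G_i$ be the open interval with endpoints $\mu_i$ and $\nu_i$. We call $(\mu,\nu)$ \emph{admissible} if $G_0,\dots,G_m$ are non-empty, have disjoint closures, and lie in this order from left to right. Let $I_i$ be the interval between $G_{i-1}$ and $G_i$, and put
\begin{equation}\label{RM}
R(\la)=(\la-\nu_0)\prod_{j=1}^m\frac{\la-\nu_j}{\la-\mu_j},\qquad
M(\la)=1+\frac12\sum_{j=1}^m\frac{c_j}{\la-\mu_j}.
\end{equation}

\begin{thm}\label{p2}
Let $p=2$, $m\ge1$, $r>0$ and $\e=\pm$. Take $c_1=\dots=c_m=c$ in \eqref{RM}. The $2m+2$ equations
\begin{gather*}
\int_{I_i}\frac{M\,d\la}{\sqrt R}=2\pi,\qquad \int_{G_i}\frac{M\,d\la}{\sqrt{-R}}=0,\qquad i=1,\dots,m,\\
\sum_{j=0}^m\nu_j=\sum_{j=1}^m\mu_j,\qquad
4c\sum_{j=1}^m\mu_j+2\sum_{j=0}^m\nu_j^2-2\sum_{j=1}^m\mu_j^2=3r^2
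\end{gather*}
have exactly one solution $(c,\mu,\nu)$ with $\e c>0$ and $(\mu,\nu)$ admissible. For this solution,
\[
\E_m^\e=\mu_1+\dots+\mu_m .
\]
The only optimizer is the $m$-gap potential $q^\e=\e\sum u_i^2$, where $u$ solves \eqref{crit} with
\[
u_i(0)=0,\qquad u_i'(0)=\big|2\operatorname{Res}_{\mu_i}R\big|^{1/2}.
\]
\end{thm}

For $p=1$, Meng, Tian, Xie and Zhang \cite{MTXZ} recently described the maximizer of $\la_1+\la_2$ by means of the pendulum equation. Our last theorem covers all $m$ and both bounds. Its proof is independent of Theorem \ref{main}.

\begin{thm}\label{p1}
Let $p=1$, $m\ge1$ and $r>0$.

\emph{(i)} The infimum in \eqref{opt} is not attained in $\cL^1$. Among measures of total variation at most $r$, every minimizer has the form $-r\delta_a$. Thus $\E_m^-$ is the minimum over $a\in(0,1/2]$ of the sum of the first $m$ zeros $\la=z^2$ of
\[
\frac{\sin z}{z}-r\,\frac{\sin (az)\,\sin((1-a)z)}{z^2}.
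\]

\emph{(ii)} The supremum is attained by exactly one $q^+\in B_{1,r}$. It is the only $q\ge0$ with $\int_\Omega q\,dx=r$ that vanishes outside the set where $\sum_{i\le m}E_i^2(\cdot\,;q)$ is maximal.

\emph{(iii)} The potential $q^+$ is even and bounded. Put $\mu_i=\la_i(q^+)$, and let $u$ be the positive multiple of $(E_1,\dots,E_m)$ with $\max|u|=1$. Then $Z=\{x:|u(x)|=1\}$ has finitely many components, and
\begin{equation}\label{neu}
q^+=\sum_{j=1}^m\big(\mu_ju_j^2-u_j'^2\big)\ \text{ on }Z,\qquad q^+=0\ \text{ off }Z .
\end{equation}
\end{thm}

By \eqref{neu}, $u$ alternates between harmonic oscillation inside the unit ball and C.~Neumann's system on the unit sphere. The latter is completely integrable for every $m$ \cite{Mo}, and is the pendulum for $m=2$. We do not determine the number of arcs or the optimal $a$ in closed form, and we do not solve \eqref{opt} for other exponents.

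Several earlier ideas enter the proofs. The dependence of $\|q\|_2$ on $\kappa$ along a \emph{fixed} isospectral set, including the minimality of the even potential, is due to P\"oschel and Trubowitz \cite[Chapter 4]{PT}. The point of Theorem \ref{main} is the dependence on the eigenvalues. The form of \eqref{id} was suggested by the spectral formulas for finite Jacobi matrices \cite{BG} and by the non-negative sum rules of Killip and Simon \cite{KS}. Finite-gap potentials have been known as critical points of spectral functionals since Novikov \cite{No} and Lax \cite{Lax}; see also Belokolos \cite{Be} on the Peierls problem. Section \ref{se5} uses the classical methods of squared eigenfunctions \cite{Mo} and of the quasi-momentum \cite{MO}.

Section \ref{se2} collects known facts. We prove \eqref{id} in Section \ref{se3}, and the convexity and uniqueness statements in Section \ref{se4}. Theorems \ref{p2} and \ref{p1} are proved in Sections \ref{se5} and \ref{se6}.

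\section{Preliminaries}\label{se2}

\subsection{Spectral coordinates}

Write $\la=z^2$. Let $y_1,y_2$ solve $-y''+qy=\la y$ with $y_1(0)=y_2'(0)=1$ and $y_1'(0)=y_2(0)=0$. Set
\[
D(\la)=y_2(1,\la),\qquad \Delta(\la)=\tfrac12\big(y_1(1,\la)+y_2'(1,\la)\big).
\]
A dot denotes $d/d\la$. Picard iteration gives, as $|z|\to\infty$,
\begin{equation}\label{basic}
y_2(x,\la)=\frac{\sin zx}{z}+O\Big(\frac{e^{|\im z|x}}{|z|^2}\Big),\qquad
\Delta=\cos z+\frac{s\sin z}{2z}+O\Big(\frac{e^{|\im z|}}{|z|^2}\Big).
\end{equation}
Let $\Gamma_N$ be the circle $|\la|=(N+\frac12)^2\pi^2$. On it, $|\sin z|\ge\frac14e^{|\im z|}$.

\begin{thm}[{\cite[Chapters 2, 3 and 6]{PT}}]\label{thPT}
\emph{(i)} $\la_n$ and $E_n$ are real analytic in $q\in\cL^2$. The function $\la_n$ is weakly sequentially continuous, and its gradient is $E_n^2$.

\emph{(ii)} $D(\la)=\prod_{k\ge1}(\la_k-\la)/(k^2\pi^2)$.

\emph{(iii)} $\Psi:\cL^2\to\cO$ is a real analytic diffeomorphism, and $q$ is even if and only if $\kappa=0$.
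\end{thm}

By (i) and (iii), finitely many distinct $E_n^2$ are linearly independent. We have $y_2'(1,\la_n)=(-1)^ne^{\kappa_n}$, and the Wronskian gives $y_1(1,\la_n)=(-1)^ne^{-\kappa_n}$. Comparing (ii) with the product for $\sin z/z$, we obtain
\begin{equation}\label{values}
\Delta(\la_n)=(-1)^n\cosh\kappa_n,\qquad \dot D(\la_n)=\frac{(-1)^nP_n}{2n^2\pi^2}.
\end{equation}

\subsection{Hill's equation with an even potential}

We recall the oscillation theorem for Hill's equation.

\begin{thm}[{\cite[Chapters 2 and 3]{Ea}}]\label{thF}
Let $q$ be continuous and $1$-periodic. The set $\{\la\in\R:\Delta^2\le1\}$ consists of consecutive bands, and on the $n$th band $\Delta$ runs monotonically from $(-1)^{n-1}$ to $(-1)^n$. The eigenvalue $\la_n$ lies in the $n$th gap, the closed interval between the $n$th and $(n+1)$st bands. The zeros of $1-\Delta^2$ are the band edges. They are double at the gaps that reduce to a point, and simple otherwise.
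\end{thm}

Let $q\in\cL^2$ be even. Then $y_2(1-x)$ is a solution, so that
\[
y_2(1-x)=Dy_1(x)-y_2'(1)y_2(x).
\]
Taking $x=1$ shows that $y_1(1)=y_2'(1)=\Delta$. Define
\[
R_q=\frac{1-\Delta^2}{D^2}=-\frac{y_1'(1)}{D},\qquad U(x,\la)=y_1^2+R_q\,y_2^2 .
\]

\begin{lem}\label{leU}
For even $q$, we have $U(x,\la)\to1$ uniformly on $\Gamma_N$ as $N\to\infty$, and
\begin{equation}\label{U}
\int_\Omega U\,dx=-\frac{2\dot\Delta}{D},\qquad
\frac12UU''-\frac14U'^2+(\la-q)U^2=R_q .
\end{equation}
\end{lem}

\begin{proof}
The formula for $y_2(1-x)$ gives
\[
D^2U=y_2(1-x)^2+2\Delta\, y_2(x)y_2(1-x)+y_2(x)^2 .
\]
By \eqref{basic}, both this expression and $D^2$ equal $z^{-2}\sin^2z+O(|z|^{-3}e^{2|\im z|})$. This proves the limit. Variation of constants gives
\[
2\dot\Delta=\int_\Omega\Big(y_1'(1)y_2^2+\big(y_1(1)-y_2'(1)\big)y_1y_2-y_2(1)y_1^2\Big)dx,
\]
which is the first formula in \eqref{U}. The left side of the second one equals $R_q(y_1y_2'-y_1'y_2)^2=R_q$.
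\end{proof}

\subsection{Measures as potentials}

For a finite signed measure $\sigma$ on $\Omega$, problem \eqref{SL} is defined by the form $\int\psi'^2dx+\int\psi^2d\sigma$ on $H_0^1$. We use the following standard facts; see \cite{MZ}. The eigenvalues are simple and weak$^*$ sequentially continuous in $\sigma$. The derivative of $\la_n$ in the direction of a measure $\eta$ is $\int E_n^2\,d\eta$. The functions $E_n'$ have bounded variation, and $E_1>0$ on $(0,1)$.

The ball $\mathcal B_r$ of measures with total variation at most $r$ is weak$^*$ compact and metrizable, and $B_{1,r}$ is dense in it. Hence, for $p=1$, the numbers $\E_m^\pm$ are the extreme values of $\E_m$ on $\mathcal B_r$.

\section{Deduction of the norm identity}\label{se3}

For $k\ne n$ put
\[
t_{nk}=\frac{\xi_k-\xi_n}{(k^2-n^2)\pi^2},\qquad
L_n=\sum_{k\ne n}\log(1+t_{nk}),\qquad
f_n=\frac{\cosh\kappa_n}{P_n}-1+T_n .
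\]
On $\cO$ we have $t_{nk}>-1$, $P_n=e^{L_n}$ and $T_n=\sum_{k\ne n}t_{nk}$. Since $|t_{nk}|\le C_n\|\xi\|k^{-2}$, each $f_n$ is continuous on $\cO$, and $L_n$ may be differentiated termwise along lines. Denote the right side of \eqref{id} by
\[
F=s^2+16\pi^2\sum_{n\ge1}n^2f_n .
\]

\begin{lem}\label{cont}
Each $f_n$ is non-negative, and $F$ is finite and continuous on $\cO$.
\end{lem}

\begin{proof}
With $h(y)=e^y-1-y\ge0$ and $g(t)=t-\log(1+t)\ge0$, we have
\begin{equation}\label{pos}
f_n=\tfrac12h(\kappa_n-L_n)+\tfrac12h(-\kappa_n-L_n)+\sum_{k\ne n}g(t_{nk})\ge0 .
\end{equation}
Since $\sum_{k\ne n}(k^2-n^2)^{-1}=3/(4n^2)$,
\begin{equation}\label{Tn}
T_n=\sum_{k\ne n}\frac{\xi_k}{(k^2-n^2)\pi^2}-\frac{3\xi_n}{4n^2\pi^2}.
\end{equation}
Therefore
\[
2\pi^2nT_n=\sum_{k\ne n}\Big(\frac{\xi_k}{k-n}-\frac{\xi_k}{k+n}\Big)-\frac{3\xi_n}{2n},
\qquad
n|t_{nk}|\le\frac{|\xi_k|+|\xi_n|}{\pi^2|k-n|}.
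\]
By Hilbert's inequalities, the linear map $(\xi,\kappa)\mapsto(n\kappa_n,nT_n,nt_{nk})$ is bounded from $\ell^2\times\ell_1^2$ into the square summable families. Put $\alpha_n^2=\kappa_n^2+T_n^2+\sum_{k\ne n}t_{nk}^2$ with $\alpha_n\ge0$. It follows that $\sum_{n>N}n^2\alpha_n^2\to0$ uniformly on compact subsets of $\cO$.

If $\alpha_n\le1/2$, then $0\le T_n-L_n=\sum_kg(t_{nk})\le\alpha_n^2$. Hence $|L_n|\le2\alpha_n$, and \eqref{pos} gives $f_n\le C\alpha_n^2$ with an absolute constant $C$. So the series for $F$ converges uniformly on compact sets, in particular on a convergent sequence together with its limit.
\end{proof}

By this lemma, it will be enough to consider smooth potentials.

\begin{lem}\label{wkb}
Let $q\in C_c^\infty(0,1)$ have mean zero. Put $Q=\|q\|_2^2$ and $\theta=z-Q/(8z^3)$. Then, as $|z|\to\infty$,
\begin{equation}\label{asy}
zD=\sin\theta+O(|z|^{-4}e^{|\im z|}),\qquad \Delta=\cos\theta+O(|z|^{-4}e^{|\im z|}).
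\end{equation}
Moreover,
\begin{equation}\label{xi}
\xi_n=\frac{Q}{4n^2\pi^2}+O(n^{-3}),\qquad \sum_{n\ge1}\xi_n=0 .
\end{equation}
\end{lem}

\begin{proof}
Set
\[
w=\frac{q}{2\ii z}-\frac{q'}{(2\ii z)^2}+\frac{q''-q^2}{(2\ii z)^3},\qquad
Y(x)=\exp\Big(\ii zx+\int_0^xw\Big).
\]
Then $2\ii zw+w'+w^2=q+O(|z|^{-3})$, and so
\[
-Y''+(q-\la)Y=O(|z|^{-3}e^{|\im z|x}).
\]
As $w$ vanishes near the endpoints, $(Y,Y')$ equals $(1,\ii z)$ at $x=0$ and $e^{\ii\theta}(1,\ii z)$ at $x=1$. By variation of constants, $d=y_1+\ii zy_2-Y$ satisfies $|d|+|d'/z|=O(|z|^{-4}e^{|\im z|})$. Using this at $x=1$ for both $z$ and $-z$ gives \eqref{asy}.

At $z=\sqrt{\la_n}=n\pi+o(1)$, formula \eqref{asy} gives $\theta=n\pi+O(n^{-4})$. This is the first part of \eqref{xi}. At $z=\ii y$ with $y\to+\infty$, it gives
\[
\prod_{k\ge1}\Big(1+\frac{\xi_k}{k^2\pi^2+y^2}\Big)=\frac{zD}{\sin z}=1+O(y^{-3}).
\]
Take logarithms, multiply by $y^2$ and pass to the limit. We obtain $\sum\xi_k=0$, a case of the Gelfand-Levitan trace formula.
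\end{proof}

\begin{prop}\label{prid}
Identity \eqref{id} holds for all $q\in\cL^2$.
\end{prop}

\begin{proof}
Adding a constant to $q$ changes neither $(\xi,\kappa)$ nor $\|q\|_2^2-s^2$. So we may assume $s=0$. By Lemma \ref{cont}, the continuity of $\Psi$ and density, we may also assume that $q$ is as in Lemma \ref{wkb}. We evaluate two contour integrals.

By \eqref{values}, the residue of $\Delta/D$ at $\la_n$ is $2n^2\pi^2\cosh\kappa_n/P_n$. The function $z\cot z$ is meromorphic in $\la$, with poles $n^2\pi^2$, $n\ge1$, at which
\begin{equation}\label{cot}
z\cot z=\frac{2n^2\pi^2}{\la-n^2\pi^2}+\frac32+O(\la-n^2\pi^2).
\end{equation}
On $\Gamma_N$, \eqref{asy} and the identity $\cot\theta-\cot z=\sin(z-\theta)/(\sin\theta\sin z)$ give
\[
\frac\Delta D-z\cot z=O(N^{-2}e^{-2|\im z|})+O(N^{-3}).
\]
The length of $\Gamma_N$ is $O(N^2)$, and $\int_{\Gamma_N}e^{-2|\im z|}|d\la|=O(N)$. Hence the residue theorem yields
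\begin{equation}\label{first}
\sum_{n=1}^Nn^2\Big(\frac{\cosh\kappa_n}{P_n}-1\Big)=O(N^{-1}).
\end{equation}

Next let $W(\la)=\sum_k\xi_k/(k^2\pi^2-\la)$. By \eqref{Tn} and \eqref{cot}, the residue of $Wz\cot z$ at $n^2\pi^2$ is $2n^2\pi^2T_n$. Both parts of \eqref{xi} together show that, on $\Gamma_N$,
\begin{align*}
\la W=\sum_k\frac{k^2\pi^2\xi_k}{k^2\pi^2-\la}
&=\frac Q4\cdot\frac{1-z\cot z}{2z^2}+O\Big(\sum_k\frac1{k\,|k^2-(N+\frac12)^2|}\Big)\\
&=-\frac{Q\cot z}{8z}+O\Big(\frac{\log N}{N^2}\Big).
\end{align*}
The function $\cot^2z$ is uniformly bounded on the circles $\Gamma_N$, and tends to $-1$ along every ray other than $\la>0$. By dominated convergence,
\begin{equation}\label{second}
2\pi^2\sum_{n=1}^Nn^2T_n=-\frac Q8\cdot\frac1{2\pi\ii}\oint_{\Gamma_N}\cot^2z\,\frac{d\la}{\la}+O\Big(\frac{\log N}N\Big)\longrightarrow\frac Q8 .
\end{equation}
Equations \eqref{first} and \eqref{second} give $16\pi^2\sum n^2f_n=Q$.
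\end{proof}

\section{Convexity and uniqueness}\label{se4}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The identity and the sign of its terms were proved in Section \ref{se3}. Consider a line in $\cO$ with direction $(\hat s,\hat\xi,\hat\kappa)\ne0$, and let $\partial$ denote differentiation along it. We have
\[
f_n=\tfrac12e^{\kappa_n-L_n}+\tfrac12e^{-\kappa_n-L_n}-1+T_n ,
\]
where $\kappa_n$, $T_n$ and all $t_{nk}$ are linear. Hence
\begin{equation}\label{hess}
\partial^2f_n=\frac12\sum_\pm e^{\pm\kappa_n-L_n}
\bigg[(\pm\hat\kappa_n-\partial L_n)^2+\sum_{k\ne n}\Big(\frac{\hat\xi_k-\hat\xi_n}{\la_k-\la_n}\Big)^2\bigg]\ge0 .
\end{equation}
Thus every $f_n$ is convex.

The function $F=\|\Psi^{-1}(\cdot)\|_2^2$ is analytic. For each $n$, the function $F-s^2-16\pi^2n^2f_n$ is a convergent sum of convex functions. Therefore
\[
\partial^2F\ge2\hat s^2+16\pi^2n^2\,\partial^2f_n\qquad\text{for all }n .
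\]
Suppose that $\partial^2F=0$ at some point. Then $\hat s=0$, and \eqref{hess} shows that the sequence $\hat\xi$ is constant. Since $\hat\xi\in\ell^2$, it is zero. Then $\partial L_n=0$, and \eqref{hess} gives $\hat\kappa=0$. This contradiction proves (i).

By Theorem \ref{thPT}(iii), the potentials with a given spectrum are parameterized by $\kappa\in\ell_1^2$. By \eqref{id}, their least squared norm is $F(s,\xi,0)$. This gives the inequality in (ii). It defines a convex set, because $F$ is convex and the spectrum is an affine function of $(s,\xi)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{unique}]
The solutions of \eqref{sc} are the critical points of
\[
J_{\mathbf c}(q)=\frac12\|q\|_2^2-\sum_{i=1}^mc_i\la_{n_i}(q).
\]
For $\psi\in H_0^1$ with $\|\psi\|_2=1$ we have $\|\psi\|_\infty^2\le\|\psi'\|_2$, and so
\begin{equation}\label{form}
\Big|\int_\Omega q\psi^2dx\Big|\le\|q\|_2\|\psi'\|_2^{1/2}\le\frac14\|\psi'\|_2^2+\frac34\|q\|_2^{4/3}.
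\end{equation}
By the min-max principle, $|\la_n(q)|\le\frac54n^2\pi^2+\frac34\|q\|_2^{4/3}$. Thus $J_{\mathbf c}$ is coercive. It is weakly sequentially lower semicontinuous, so it has a minimizer.

The function $J_{\mathbf c}\circ\Psi^{-1}$ is $\frac12F$ plus an affine function. It is strictly convex on the convex set $\cO$, and therefore has at most one critical point. As $\Psi$ is a diffeomorphism, \eqref{sc} has exactly one solution $q_{\mathbf c}$. Its reflection is also a solution, so $q_{\mathbf c}$ is even.

The Hessian of $J_{\mathbf c}$ at $q_{\mathbf c}$ is $A=I-K$, where $K$ is the derivative of $q\mapsto\sum c_iE_{n_i}^2$. By \eqref{form}, this map takes bounded sets of $\cL^2$ into bounded sets of $H^1$. Hence $K$ is compact. At a critical point the Hessian transforms as a quadratic form, so Theorem \ref{main}(i) gives $\langle Aw,w\rangle>0$ for $w\ne0$. By the Fredholm alternative, $A$ is invertible. The implicit function theorem shows that $q_{\mathbf c}$ is analytic in $\mathbf c$, with
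\[
\frac{\partial q_{\mathbf c}}{\partial c_j}=A^{-1}E_{n_j}^2,\qquad
\frac{\partial\mu_i}{\partial c_j}=\big\langle E_{n_i}^2,A^{-1}E_{n_j}^2\big\rangle .
\]
The last matrix is positive definite because the $E_{n_i}^2$ are linearly independent. Thus $\mu(\cdot)$ is a local diffeomorphism. Integration along segments gives $(\mu(\mathbf c)-\mu(\mathbf c'))\cdot(\mathbf c-\mathbf c')>0$ for $\mathbf c\ne\mathbf c'$, so it is injective.

Finally, let $\mu_1<\dots<\mu_m$ be given. By Theorem \ref{thPT}, the set $\{q:\la_{n_i}(q)=\mu_i,\ i=1,\dots,m\}$ is non-empty and weakly sequentially closed. It therefore contains an element of least norm. The gradients of the constraints are independent, so every such element satisfies \eqref{sc} for some $\mathbf c$. This proves surjectivity.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
(i) A maximizer $q$ exists by weak compactness. The gradient $w=\sum a_iE_{n_i}^2$ at $q$ is non-zero, and $\langle w,\tilde q-q\rangle\le0$ for all $\tilde q\in B_{2,r}$. Hence $q=rw/\|w\|_2$. This means that $q=q_{\tau\mathbf a}$ for some $\tau>0$ with $\|q_{\tau\mathbf a}\|_2=r$. There is only one such $\tau$, because \eqref{sc} and Theorem \ref{unique} give
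\[
\frac12\frac d{d\tau}\|q_{\tau\mathbf a}\|_2^2=\tau\sum_{i,j}a_ia_j\frac{\partial\mu_i}{\partial c_j}(\tau\mathbf a)>0 .
\]
For minimizers, replace $\mathbf a$ by $-\mathbf a$.

(ii) After a shift we may take $q_0=0$. We have just seen that a minimizer exists and that every minimizer equals $q_{\mathbf c}$ for some $\mathbf c$ with $\mu(\mathbf c)=\mu$. This $\mathbf c$ is unique.
\end{proof}

\begin{rem}
Convexity depends on the exponent: it fails for $1\le p<3/2$ and large $r$. Put $\gamma=p-\frac12<1$. By \cite{HLT} for $p=1$ and the preprint \cite{OAI} for $p>1$, the negative eigenvalues on the line satisfy $\sum|\la_i|^\gamma\le C_\gamma\|q\|_p^p$, where $C_\gamma$ is the best constant for the lowest eigenvalue alone. By domain monotonicity, the same bound holds for \eqref{SL}. Let $\beta=(C_\gamma r^p)^{1/\gamma}$. As $r\to\infty$, one narrow and nearly optimal well brings $-(\la_1,\la_2)/\beta$ arbitrarily close to $(1,0)$. Two equal wells bring it arbitrarily close to $2^{-1/\gamma}(1,1)$. The midpoint of these two points violates the bound, since $t^\gamma$ is strictly concave. Nothing else in the paper depends on this remark.
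\end{rem}

\section{Solution of the critical system for $p=2$}\label{se5}

We keep arbitrary indices $n_1<\dots<n_m$ and put $n_0=0$. We first express \eqref{sc} in terms of $R_q$.

\begin{lem}\label{rat}
Let $q\in\cL^2$ be even, and let $\mathbf c\in\R^m$. Put $\mu_i=\la_{n_i}(q)$ and $b_i=\frac12c_iE_{n_i}'(0)^2$. Then \eqref{sc} holds if and only if
\begin{equation}\label{Rq}
R_q(\la)=\la+\sum_{i=1}^m\frac{b_i}{\la-\mu_i}.
\end{equation}
In this case, with $M$ as in \eqref{RM},
\begin{equation}\label{Mq}
-\frac{2\dot\Delta}D=M,\qquad 3\|q\|_2^2=4\sum_{i=1}^mc_i\mu_i-4\sum_{i=1}^mb_i .
\end{equation}
\end{lem}

\begin{proof}
Denote the right side of \eqref{Rq} by $\tilde R$, and put
\[
V(x,\la)=1+\frac12\sum_i\frac{c_iE_{n_i}^2(x)}{\la-\mu_i}=1+\sum_i\frac{b_i\,y_2(x,\mu_i)^2}{\la-\mu_i}.
\]

Assume \eqref{sc}. Then $q$ is smooth and $q(0)=0$. The operator
\[
\mathcal A_\la f=f'''-4(q-\la)f'-2q'f
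\]
annihilates $y_1^2$ and $y_2^2$. Hence $\mathcal A_\la E_{n_i}^2=4(\la-\mu_i)(E_{n_i}^2)'$, and
\[
\mathcal A_\la V=-2q'+2\sum_ic_i(E_{n_i}^2)'=0 .
\]
Both $V$ and $y_1^2+\tilde Ry_2^2$ have the Cauchy data $(1,0,2(\tilde R-\la))$ at $x=0$, so they coincide. At $x=1$ this reads $1=\Delta^2+\tilde RD^2$, which is \eqref{Rq}.

Conversely, assume \eqref{Rq}. Then $U-V$ is entire in $\la$. It tends to zero on $\Gamma_N$ by Lemma \ref{leU}, so $U=V$. Insert this in the second formula of \eqref{U} and let $\la\to\infty$. The terms of order $\la^0$ give \eqref{sc}.

In both cases $U=V$, and the first formula of \eqref{U} gives $-2\dot\Delta/D=M$. By \eqref{sc}, the Hamiltonian
\[
\sum_ic_i\big(E_{n_i}'^2+\mu_iE_{n_i}^2\big)-\tfrac12q^2
\]
is constant in $x$. Its value at $x=0$ is $2\sum b_i$. Integrate it over $\Omega$ and use $\sum c_i\|E_{n_i}'\|_2^2=\sum c_i\mu_i-\|q\|_2^2$. This gives the last formula.
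\end{proof}

\begin{prop}\label{period}
Let all $c_i\ne0$. There is exactly one admissible $(\mu,\nu)$ such that
\begin{equation}\label{per}
\int_{I_i}\frac{M\,d\la}{\sqrt R}=2\pi(n_i-n_{i-1}),\qquad
\int_{G_i}\frac{M\,d\la}{\sqrt{-R}}=0,\qquad
\sum_{j=0}^m\nu_j=\sum_{j=1}^m\mu_j
\end{equation}
for $i=1,\dots,m$. It satisfies $\mu=\mu(\mathbf c)$ and $R=R_{q_{\mathbf c}}$. The intervals $G_1,\dots,G_m$ are exactly the open gaps of the periodic extension of $q_{\mathbf c}$, and
\begin{equation}\label{norm}
3\|q_{\mathbf c}\|_2^2=4\sum_{j=1}^mc_j\mu_j+2\sum_{j=0}^m\nu_j^2-2\sum_{j=1}^m\mu_j^2 .
\end{equation}
\end{prop}

\begin{proof}
{\bf Existence.} Let $q=q_{\mathbf c}$ and $\mu=\mu(\mathbf c)$. The potential $q$ is continuous and even. By \eqref{values}, $\Delta(\la_n)=(-1)^n$, so $\la_n$ is an endpoint of the $n$th gap.

We apply Theorem \ref{thF} to $R_q=(1-\Delta^2)/D^2$. At a gap that reduces to a point, $R_q$ is regular and non-zero. At an open gap, it has a simple pole at $\la_n$ and a simple zero at the other endpoint. Its only further zero is the bottom $\nu_0$ of the first band. By \eqref{Rq}, the open gaps are therefore those numbered $n_1,\dots,n_m$. Let $\nu_i$ be the other endpoint of the $n_i$th gap. Then $(\mu,\nu)$ is admissible and $R_q=R$. Expanding \eqref{RM} and \eqref{Rq} at infinity, we find
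\[
\sum\nu_j=\sum\mu_j,\qquad 2\sum b_j=\sum\mu_j^2-\sum\nu_j^2 .
\]
Together with \eqref{Mq}, this proves \eqref{norm}.

Inside the $n$th band, $D$ has sign $(-1)^{n-1}$. By \eqref{Mq},
\[
\frac M{\sqrt R}=\frac{2(-1)^n\dot\Delta}{\sqrt{1-\Delta^2}}
\]
there, and the integral over the band is $2\pi$. The interval $I_i$ consists of $n_i-n_{i-1}$ bands. On $G_i$ we have $M/\sqrt{-R}=\pm2\dot\Delta/\sqrt{\Delta^2-1}$ with a fixed sign, and $\Delta$ has the same value at both endpoints. This proves \eqref{per}.

\medskip
{\bf Uniqueness.} Let $(\mu,\nu)$ be any admissible solution of \eqref{per}. We shall construct from it a solution of \eqref{sc}. Slit the plane along the closures of $G_0,\dots,G_m$. On the slit plane, $\sqrt R$ has a holomorphic branch that is positive on the real axis. Its boundary values on the two sides of each slit are opposite. Put
\[
\vartheta(\la)=\frac12\int_{\nu_0}^\la\frac{M(\zeta)\,d\zeta}{\sqrt{R(\zeta)}} .
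\]
By \eqref{per}, $\vartheta$ is single-valued and equals $n_i\pi$ at the finite endpoints of $G_i$, $i=0,\dots,m$. Its two boundary values on $G_i$ add up to $2n_i\pi$. Hence
\[
\tilde\Delta=\cos\vartheta,\qquad \tilde D=\frac{\sin\vartheta}{\sqrt R}
\]
extend holomorphically across the slits. Near an endpoint $\zeta$ of $G_i$ we have $\vartheta-n_i\pi=O(|\la-\zeta|^{1/2})$. So both functions are entire, and $\tilde D(\mu_i)=0$.

The last equation in \eqref{per} gives $R=\la+O(1/\la)$. Integrating the expansion of $M/\sqrt R$ at infinity, we get
\begin{equation}\label{th}
\vartheta=z-\frac{s}{2z}+O(|z|^{-3}),\qquad s:=\sum_ic_i .
\end{equation}
There is no constant term, because the boundary values on $G_0$ are opposite.

Put $\tilde\la_{n_i}=\mu_i$. For every other $n\ge1$, let $\tilde\la_n$ be the first real point outside the slits at which $\vartheta=n\pi$. By the intermediate value theorem, these points exist and the whole sequence is strictly increasing. We have $\tilde D(\tilde\la_n)=0$ and $\tilde\Delta(\tilde\la_n)=(-1)^n$. Also $\tilde\la_n=n^2\pi^2+s+O(n^{-2})$ by \eqref{th}. Theorem \ref{thPT}(iii) provides an even $q\in\cL^2$ with this Dirichlet spectrum and with mean $s$.

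For this $q$, the functions $\tilde D/D$ and $(\tilde\Delta-\Delta)/D$ are entire, by \eqref{values}. By \eqref{basic} and \eqref{th}, they equal $1+O(N^{-1})$ and $O(N^{-1})$ on $\Gamma_N$. Hence $D=\tilde D$ and $\Delta=\tilde\Delta$. It follows that
\[
R_q=R,\qquad -2\dot\Delta/D=M .
\]
Since $R=\la+O(1/\la)$ has only the simple poles $\mu_i=\la_{n_i}(q)$, Lemma \ref{rat} shows that $q$ satisfies \eqref{sc} with some coefficients $\tilde c_i$. Comparing the residues of $-2\dot\Delta/D$ gives $\tilde c_i=c_i$. By Theorem \ref{unique}, $q=q_{\mathbf c}$. Thus $R=R_{q_{\mathbf c}}$, and this determines $(\mu,\nu)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{p2}]
Take $n_i=i$ and $\mathbf c=(c,\dots,c)$ with $c\ne0$. By Proposition \ref{period}, the first $2m+1$ equations say exactly that $(\mu,\nu)$ are the gap data of $q_{\mathbf c}$. By \eqref{norm}, the last equation then says that $\|q_{\mathbf c}\|_2=r$. Apply Corollary \ref{cor}(i) with $\mathbf a=\e(1,\dots,1)$. Exactly one $c$ with $\e c>0$ satisfies this condition, and $q_{\mathbf c}$ is the unique optimizer. The functions $u_i=\sqrt{|c|}E_i$ solve \eqref{crit}, and $u_i'(0)^2=2|b_i|=2|\operatorname{Res}_{\mu_i}R|$ by \eqref{Rq}.
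\end{proof}

\section{The limiting case $p=1$}\label{se6}

For a measure $\sigma$ write $\rho_\sigma=\sum_{i\le m}E_i^2(\cdot\,;\sigma)$. The next lemma combines Ky Fan's principle \cite{Fan}, used for $m=2$ in \cite{MTXZ}, with an argument of Hohenberg-Kohn type \cite{HK}.

\begin{lem}\label{fan}
For finite signed measures $\sigma$ and $\eta$,
\begin{equation}\label{tangent}
\E_m(\eta)\le\E_m(\sigma)+\int_\Omega\rho_\sigma\,d(\eta-\sigma).
\end{equation}
If equality holds, then $\eta-\sigma$ is a constant multiple of Lebesgue measure on $(0,1)$.
\end{lem}

\begin{proof}
The right side is the trace of the form of $\eta$ on the span $X$ of $E_1(\cdot\,;\sigma),\dots,E_m(\cdot\,;\sigma)$. By Ky Fan's principle it is at least $\E_m(\eta)$. Since $\la_m(\eta)<\la_{m+1}(\eta)$, equality forces $X$ to be spanned also by the first $m$ eigenfunctions of $\eta$.

In that case both operators map $X$ into itself. Their difference $S$ is a symmetric operator on $X$, and $\psi\cdot(\eta-\sigma)=(S\psi)\,dx$ on $(0,1)$ for $\psi\in X$. Taking $\psi=E_1>0$ shows that $\eta-\sigma$ has a continuous density $w$ on $(0,1)$. At each $x\in(0,1)$ some eigenvector of $S$ is non-zero, so $w(x)$ is an eigenvalue of $S$. A continuous function with finitely many values is constant.
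\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{p1}]
(i) Let $\sigma$ minimize $\E_m$ on $\mathcal B_r$, and let $a\in(0,1)$ be a maximum point of $\rho_\sigma$. For $\eta=-r\delta_a$, the integral in \eqref{tangent} is at most zero. By minimality it is zero, and equality holds in \eqref{tangent}. The vanishing of the integral shows that $\sigma$ is carried by the maximum set of $\rho_\sigma$. Thus $\sigma$ and $\eta$ both vanish near the endpoints, and Lemma \ref{fan} gives $\sigma=-r\delta_a$. The function displayed in (i) is $y_2(1,\la)$ for this measure. By reflection we may take $a\le1/2$.

\medskip
(ii) Say that $\sigma$ has property (P) if $\sigma\ge0$, $\sigma(\Omega)=r$, and $\sigma$ is carried by the maximum set of $\rho_\sigma$. Let $\sigma$ be a maximizer in $\mathcal B_r$, and let $a$ be a maximum point of $\rho_\sigma$. Differentiating along the segment from $\sigma$ to $r\delta_a$ gives $\int\rho_\sigma\,d\sigma\ge r\max\rho_\sigma$. Hence $\sigma$ has property (P).

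Conversely, (P) makes the integral in \eqref{tangent} non-positive for all $\eta\in\mathcal B_r$, so that $\sigma$ is a maximizer. If $\eta$ is another maximizer, then equality holds in \eqref{tangent}. Both measures vanish near the endpoints by (P), so $\eta=\sigma$. The maximizer is therefore unique, and hence even.

It remains to show that $\sigma$ is a function. Define $\mu_i$, $u$ and $Z$ for $\sigma$ as in (iii), and put
\[
\varrho=|u|^2,\qquad f=\sum_j\big(\mu_ju_j^2-u_j'^2\big).
\]
The function $f$ is bounded, and $\varrho=1$ on the support of $\sigma$. The eigenvalue equations give
\begin{equation}\label{obst}
\tfrac12\varrho''=\sigma-f
\end{equation}
in the sense of distributions. So $\varrho'$ can only jump upwards. At $x\in Z$, maximality gives $\varrho'(x-)\ge0\ge\varrho'(x+)$. Hence $\varrho'=0$ on $Z$, and $\sigma$ has no atoms. For $a<b$ in $Z$, equation \eqref{obst} now yields $\sigma([a,b])=\int_a^bf\,dx$. As $\sigma$ is carried by the closed set $Z$, we get $\sigma(I)\le\|f\|_\infty|I|$ for every closed interval $I$. Thus $\sigma=q^+dx$ with $q^+$ bounded.

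\medskip
(iii) Now $u\in W^{2,\infty}$, and $f$ is continuous. The Lipschitz function $\varrho'$ vanishes on $Z$, so $\varrho''=0$ almost everywhere on $Z$. Hence \eqref{obst} gives \eqref{neu}. In particular, $|q^+|\le|f|$.

Finiteness is proved by comparison with an analytic solution; see \cite{AB} for the analogous statement about geodesics and analytic obstacles. Let $(a,b)$ be a component of $\Omega\setminus Z$ with $a,b\in Z$. On it, $\varrho$ is non-constant, $\varrho''=-2f$, and $\varrho'(a)=\varrho'(b)=0$. So $f$ takes both signs in $(a,b)$. If $Z$ had infinitely many components, such intervals would accumulate at some $x_0\in Z$. It therefore suffices to show that $f$ does not change sign on either side of $x_0$ nearby.

Let $\tilde u$ solve $-\tilde u_j''=\mu_j\tilde u_j$ with the same Cauchy data as $u$ at $x_0$. The function $\tilde f=\sum(\mu_j\tilde u_j^2-\tilde u_j'^2)$ is analytic. Let $\omega(t)$ and $\tilde\omega(t)$ be the maxima of $|f|$ and $|\tilde f|$ on $|x-x_0|\le t$. Since $|q^+|\le|f|$, variation of constants gives $|u-\tilde u|+|u'-\tilde u'|\le Ct\,\omega(t)$ there. Consequently,
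\[
|f(x)-\tilde f(x)|\le C't\,\omega(t)\qquad\text{for }|x-x_0|\le t,
\]
and $\omega(t)\le2\tilde\omega(t)$ for small $t$. If $\tilde f\equiv0$, then $f=0$ near $x_0$. Otherwise,
\[
\tilde f=\beta(x-x_0)^l+O(|x-x_0|^{l+1})
\]
with $\beta\ne0$ and $l\ge0$, and the last two estimates give the same expansion for $f$. In both cases $f$ does not change sign on either side of $x_0$. This completes the proof.
\end{proof}

\end{document}
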